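\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title{Torus fibers and their monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the monodromy of the profound torus of a maximal Calabi--Yau degeneration. For a polarized toric degeneration of simply connected manifolds with holonomy $\mathrm{SU}(n)$, $n\geq 3$, the monodromy group is Zariski dense in $\SL_n$, and it is a congruence subgroup of $\SL_n(\Z)$ as soon as the discriminant branches. For semistable degenerations satisfying a Lefschetz condition, we prove a global invariant cycle theorem for the profound torus. If the fibers are simply connected, we deduce that the Zariski closure of the monodromy group is the complexified holonomy group of the Ricci-flat metric.
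\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider projective families $\pi:\X\to\mathbb{D}$ over a disc. The fibers $X_t$, $t\neq0$, are connected manifolds of dimension $n\geq2$ with trivial canonical bundle, and the family is of one of two kinds.
\begin{enumerate}
\item A \emph{toric degeneration} in the sense of Gross and Siebert \cite{gs1}, whose central fiber has normal components.
\item A \emph{maximal Calabi--Yau degeneration}: $\X$ is smooth, $K_\X$ is trivial, and $X_0$ is a reduced simple normal crossings divisor with a zero-dimensional stratum.
\end{enumerate}
Each zero-dimensional stratum of $X_0$ determines a real $n$-torus $\T\subset X_t$. Harder \cite{harder} calls these tori \emph{profound}, and proves in case (2) that
\begin{equation}\label{eq:harder}
W_{2k-1}H^k(X_t;\Q)=\ker\big(H^k(X_t;\Q)\to H^k(\T;\Q)\big)
\end{equation}
for the monodromy weight filtration $W_\bullet$. His proof moves one profound torus to another along the strata of $X_0$. Moving $\T$ around a closed path produces an automorphism of $H_1(\T;\Z)$. We obtain a group
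\[
\Gamma\subset\mathrm{GL}(H_1(\T;\Z))\cong\mathrm{GL}_n(\Z),
\]
which is the monodromy group of the singular integral affine structure on the dual complex $B$ of $X_0$. In case (2) we first split the codimension two singularities of $B$ into focus--focus singularities, as explained in Section \ref{sect:defgamma}. In the Strominger--Yau--Zaslow picture, $\Gamma$ is the monodromy of the torus fibration $X_t\to B$. The purpose of this paper is to determine it.

We say that a toric degeneration is \emph{branched} if, at some cell of $B$, the local monodromy contains two transvections whose logarithms are not proportional (Definition \ref{defn:branched}). For a simple degeneration of threefolds, this says that the discriminant graph has a trivalent vertex.

\begin{theorem}[Theorem \ref{thm:toric}, Lemma \ref{lemma:topB}]\label{thm:A}
Consider a toric degeneration of simply connected manifolds with holonomy $\mathrm{SU}(n)$, $n\geq3$.
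\begin{enumerate}
\item The group $\Gamma$ is Zariski dense in $\SL_n$.
\item If the degeneration is branched, then $\Gamma$ is a congruence subgroup of $\SL_n(\Z)$.
\item If it is branched and simple, then the primes dividing the level of $\Gamma$ are exactly those dividing the order of one of the finite groups of coinvariants $H_k(\T;\Z)_\Gamma$, $0<k<n$. In particular $\Gamma=\SL_n(\Z)$ if and only if these groups vanish.
\end{enumerate}
\end{theorem}

The monodromy of the torus fibers thus behaves differently from the Picard--Fuchs monodromy, which is thin already for the mirror quintic \cite{bt}.

In case (2), singularities of $B$ can be concealed inside a stratum of large dimension. We exclude this by the following condition, in which $\partial Y$ denotes the union of the strata properly contained in $Y$.
\begin{itemize}
\item[(L)] If $Y$ is a stratum of dimension at least $3$, then a divisor supported on $\partial Y$ which is numerically trivial on every two-dimensional stratum of $Y$ is numerically trivial.
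\end{itemize}
This holds, for example, if $Y\setminus\partial Y$ is affine for all such $Y$ (Remark \ref{rem:L}).

\begin{theorem}[Theorems \ref{thm:inv} and \ref{thm:hol}]\label{thm:B}
Consider a maximal Calabi--Yau degeneration satisfying \textup{(L)}.
\begin{enumerate}
\item The image of $H^k(X_t;\Q)\to H^k(\T;\Q)$ is $H^k(\T;\Q)^\Gamma$, and there are isomorphisms of graded rings
\[
\bigoplus_k\Gr^W_{2k}H^k(X_t;\Q)\;\cong\;H^*(\T;\Q)^\Gamma\;\cong\;H^*(B;\Q).
\]
\item Suppose that $X_t$ is simply connected, with holonomy $\prod_i\mathrm{SU}(n_i)\times\prod_j\Sp(m_j)$, where $n_i\geq3$ and $m_j\geq1$. Then the Zariski closure of $\Gamma$ is $\prod_i\SL_{n_i}\times\prod_j\Sp_{2m_j}$, acting by the sum of the standard representations.
\end{enumerate}
\end{theorem}

The motivation for part (1) comes from P=W. That identity was conjectured by de Cataldo, Hausel and Migliorini \cite{dchm} and proved for $\mathrm{GL}_n$ in \cite{ms,hmms}. Harder's compact version was proved in \cite{hlsy}, and Engel and Mauri \cite{em} have recently shown that the profound torus of a hyperk\"ahler degeneration with $b_2\geq5$ is isotopic to the fiber of a special Lagrangian fibration. For a projective morphism of smooth varieties, the kernel of restriction to a general fiber is a step of the perverse filtration, and the image is the space of monodromy invariants. Formula \eqref{eq:harder} is the analogue of the first statement and Theorem \ref{thm:B}(1) is the analogue of the second. Part (2) says that the Beauville--Bogomolov decomposition \cite{beauville} can be read from the strata of $X_0$ of dimension at most two, together with their normal bundles.

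The geometric input to both theorems is the same. A polarization turns a $\Gamma$-invariant $k$-form into a $k$-cycle of $B$ on which that form has positive integral. This cycle is an explicit form of the Lefschetz pairing. Parallel forms on closed affine manifolds were studied by Goldman and Hirsch \cite{gh}, and pairings on singular affine manifolds by Ruddat \cite{ruddat}. For simple toric degenerations, Gross and Siebert \cite{gs2} related invariant forms to holomorphic forms. The rest of the argument uses known results on groups generated by transvections, notably a theorem of Venkataramana \cite{venky}. The closest earlier work that we know of is Gross's description of the monodromy for the quintic \cite{gross}, Baraglia's for Hitchin fibrations \cite{baraglia}, and Varvak's irreducibility theorem for compact Lagrangian fibrations \cite{varvak}.

Our results fall short of a complete picture in three ways. We do not know whether the branching hypothesis can be removed. We do not treat maximal degenerations that have neither a toric nor a semistable Calabi--Yau model. Finally, the positivity argument is rational, so it does not decide the conjecture that $B$ is a sphere when $X_t$ is simply connected with holonomy $\mathrm{SU}(n)$ (see \cite{ks,kx}).

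\subsection*{Organization}
Section \ref{sect:groups} contains the group theory. Sections \ref{sect:toric} and \ref{sect:snc} prove Theorems \ref{thm:A} and \ref{thm:B} respectively, and follow a common plan. We describe generators of $\Gamma$, embed the invariant forms in $H^*(B;\Q)$, and apply Section \ref{sect:groups}.

\section{Groups generated by transvections}\label{sect:groups}

Let $N$ be a lattice of rank $n\geq2$. A \emph{transvection} is an automorphism $x\mapsto x+m(x)v$ with $v\in N$ and $m\in N^\vee$ nonzero and $m(v)=0$. We write it as $1+m\otimes v$, and call it \emph{primitive} if $v$ and $m$ are primitive. Throughout this section, $\Gamma\subset\SL(N)$ is generated by transvections, and
\[
A^k=\big(\ext^kN_\Q^\vee\big)^\Gamma .
\]

\subsection{The Zariski closure}

\begin{lemma}\label{lemma:det}
Let $K$ be a field and let $V\subset N\otimes K$ be a $\Gamma$-invariant subspace of codimension $k$. Then $\Gamma$ fixes the $k$-form obtained by pulling back a volume form on $(N\otimes K)/V$.
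\end{lemma}
\begin{proof}
The generators act unipotently on the quotient, hence with determinant one.
\end{proof}

\begin{lemma}\label{lemma:irr}
If $N_\Q$ is irreducible, then the Zariski closure of $\Gamma$ is $\SL(N_\Q)$ or the group of a rational symplectic form.
\end{lemma}
\begin{proof}
The commutant of $\Gamma$ is a division algebra. It preserves the line $\Q v$ of any transvection in $\Gamma$, so it equals $\Q$, and $N_\C$ is irreducible. The Zariski closure is connected because it is generated by unipotent elements. By \cite[Proposition 6.4]{bh}, a connected irreducible subgroup of $\SL_n(\C)$ containing a transvection is $\SL_n(\C)$ or a symplectic group. In the second case the line of invariant $2$-forms is defined over $\Q$.
\end{proof}

\begin{proposition}\label{prop:closure}
Suppose that $A^1=0$ and that the pairings $A^k\times A^{n-k}\to A^n\cong\Q$ are perfect. Then the Zariski closure of $\Gamma$ is a product $\prod_i\SL_{n_i}\times\prod_j\Sp_{2m_j}$ with $n_i\geq3$ and $m_j\geq1$, acting by the sum of the standard representations. Moreover,
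\begin{equation}\label{eq:algebra}
A^*\cong\bigotimes_i\Q[x_i]/(x_i^2)\otimes\bigotimes_j\Q[y_j]/(y_j^{m_j+1}),\qquad\deg x_i=n_i,\quad\deg y_j=2,
\end{equation}
and this graded algebra determines the $n_i$ and the $m_j$.
\end{proposition}
\begin{proof}
Let $V\subset N_\Q$ be invariant, of dimension $d>0$, and let $\alpha\in A^{n-d}$ be the form of Lemma \ref{lemma:det}. Choose $\beta\in A^d$ with $\alpha\wedge\beta\neq0$. Then $\beta|_V$ is a volume form, so the equivariant map
\[
N_\Q\longrightarrow\ext^{d-1}V^\vee,\qquad x\longmapsto(\iota_x\beta)|_V,
\]
restricts to an isomorphism on $V$. Its kernel is an invariant complement of $V$. Thus $N_\Q$ is a sum of irreducible representations, none of which is trivial because $A^1=0$.

If $T$ is a transvection, then $T-1$ has rank one, so $T$ acts trivially on all summands but one. Hence $\Gamma$ is the product of its images in the summands, and Lemma \ref{lemma:irr} applies to each of them. The invariants of $\SL$ and $\Sp$ in the exterior algebra are generated by the volume form and the symplectic form respectively, which gives \eqref{eq:algebra}.

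The degrees of a minimal set of generators determine the $n_i$ and the number of indices $j$. The Poincar\'e polynomial then determines $\prod_j(1-t^{2m_j+2})$, and hence the $m_j$.
\end{proof}

In particular, if $n\geq3$ and $A^k=0$ for $0<k<n$, then $\Gamma$ is Zariski dense in $\SL_n$.

\subsection{Arithmeticity and level}

We use three known results, all for $n\geq3$.
\begin{enumerate}
\item[(a)] (Venkataramana \cite[Theorem 3.7]{venky}.) Suppose that a Zariski dense subgroup of $\SL_n(\Z)$ contains a transvection $x$ and a unipotent element $y$ with $\langle x,y\rangle\cong\Z^2$. Then it has finite index.
\item[(b)] (Bass--Lazard--Serre \cite{bls}.) Every subgroup of finite index in $\SL_n(\Z)$ is a congruence subgroup.
\item[(c)] (McLaughlin \cite{mcl1,mcl2}.) For a prime $p$, an irreducible subgroup of $\SL_n(\F_p)$ generated by transvections either equals $\SL_n(\F_p)$ or preserves a nondegenerate alternating form.
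\end{enumerate}

\begin{proposition}\label{prop:level}
Suppose that $n\geq3$, that $\Gamma$ has finite index in $\SL(N)$, and that $\Gamma$ is generated by primitive transvections. Then a prime $p$ divides the level of $\Gamma$ if and only if $(\ext^kN)_\Gamma\otimes\F_p\neq0$ for some $0<k<n$.
\end{proposition}
\begin{proof}
Let $\widehat\Gamma$ and $\Gamma_p$ be the closures of $\Gamma$ in $\SL_n(\widehat\Z)$ and $\SL_n(\Z_p)$. For each generator $1+m\otimes v$ and each $e\in\widehat\Z$, the group $\widehat\Gamma$ contains $1+e\,m\otimes v$. Taking for $e$ the idempotent of $\Z_p$ shows that $\widehat\Gamma=\prod_p\Gamma_p$. By (b), $p$ divides the level if and only if $\Gamma_p\neq\SL_n(\Z_p)$.

The dual of $(\ext^kN)_\Gamma\otimes\F_p$ is the space of invariant $k$-forms on $N/pN$. If $\Gamma_p=\SL_n(\Z_p)$, it vanishes for $0<k<n$.

Conversely, suppose that it vanishes for these $k$. Then $N/pN$ is irreducible by Lemma \ref{lemma:det}, and it has no nonzero invariant $2$-form. By (c), $\Gamma_p$ maps onto $\SL_n(\F_p)$. For $j\geq1$, let $K_j$ be the kernel of $\SL_n(\Z_p)\to\SL_n(\Z/p^j)$. The image of $\Gamma_p\cap K_j$ in $K_j/K_{j+1}\cong\mathfrak{sl}_n(\F_p)$ is stable under conjugation by $\SL_n(\F_p)$. It contains a nilpotent matrix of rank one, coming from the $p^j$-th power of a primitive transvection. The conjugates of this matrix span $\mathfrak{sl}_n(\F_p)$. Since this holds for every $j$, we have $\Gamma_p=\SL_n(\Z_p)$.
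\end{proof}

\section{The monodromy group of a toric degeneration}\label{sect:toric}

\subsection{Review of work of Gross and Siebert}

We recall what we need from \cite[\S\S1, 4]{gs1} and \cite[\S1]{gs3}. Let $B$ be a closed connected $n$-manifold decomposed into lattice polytopes. Write $\Lambda_\tau$ for the tangent lattice of a cell $\tau$.

\begin{defn}\label{defn:trop}
We call $B$ a \emph{polarized tropical manifold} if it carries the following data.
\begin{enumerate}
\item At each vertex $v$, a chart to $\Lambda(v)\otimes\mathbb{R}$, where $\Lambda(v)$ is a lattice of rank $n$. The chart is an integral affine isomorphism on each cell near $v$, and identifies these cells with the cones of a complete fan $\Sigma_v$. If $v,v'$ are vertices of a cell $\tau$, the isomorphism $\Lambda(v)/\Lambda_\tau\cong\Lambda(v')/\Lambda_\tau$ obtained through a maximal cell $\sigma\supset\tau$ must be independent of $\sigma$. Thus $\tau$ has a well defined normal lattice $Q_\tau$ with a complete fan $\Sigma_\tau$.
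\item At each vertex $v$, a strictly convex integral piecewise linear function $\varphi_v$ on $\Sigma_v$. The function $\varphi_\tau$ induced on $\Sigma_\tau$ must be independent of $v\in\tau$, up to linear functions.
\end{enumerate}
\end{defn}

The dual intersection complex of a toric degeneration is such a manifold. Its vertices correspond to the components of $X_0$, the $\Sigma_v$ are their fans, and the $\varphi_v$ come from a relatively ample line bundle. A maximal cell $\sigma$ corresponds to a zero-dimensional stratum, and the profound torus there has $H_1(\T;\Z)=\Lambda_\sigma$.

Let $\Delta\subset B$ be the union of those simplices of the barycentric subdivision which contain neither a vertex of $B$ nor the barycenter of a maximal cell. The lattices $\Lambda(v)$ and $\Lambda_\sigma$ glue to a local system $\Lambda$ on $B\setminus\Delta$, and $\Gamma$ is its monodromy group.

A simplex of $\Delta$ of codimension two in $B$ is given by a flag of cells which begins with an edge $\omega$ and ends with a cell $\rho$ of dimension $n-1$. Its meridian passes through the two ends of $\omega$ and the two maximal cells containing $\rho$. The monodromy along the meridian is the identity on $\Lambda_\rho$ and on $Q_\omega$, so it has the form
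\begin{equation}\label{eq:kappa}
1+\kappa_{\omega\rho}\,m_\rho\otimes v_\omega,\qquad\kappa_{\omega\rho}\in\Z,
\end{equation}
where $v_\omega$ generates $\Lambda_\omega$ and $m_\rho$ generates $\Lambda_\rho^\perp$. For a \emph{simple} degeneration, all $\kappa_{\omega\rho}$ lie in $\{0,\pm1\}$. This is the only consequence of simplicity that we use.

If $\omega\subset\tau\subset\rho$, then $m_\rho\otimes v_\omega$ is an element of $Q_\tau^\vee\otimes\Lambda_\tau$, well defined up to sign.

\begin{defn}\label{defn:branched}
We call $B$ \emph{branched} if there are a cell $\tau$ and two pairs $\omega_i\subset\tau\subset\rho_i$ such that the tensors $\kappa_{\omega_i\rho_i}\,m_{\rho_i}\otimes v_{\omega_i}$, $i=1,2$, are linearly independent.
\end{defn}

\begin{lemma}\label{lemma:topB}
Let $B$ come from a toric degeneration of simply connected manifolds with holonomy $\mathrm{SU}(n)$. Then $B$ is simply connected and $H^k(B;\Q)=0$ for $0<k<n$.
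\end{lemma}
\begin{proof}
We have $H^k(B;\C)\cong H^k(X_0,\mathcal{O}_{X_0})$ by \cite[\S2]{gs1}. The fiber $X_0$ is semi log canonical, hence Du Bois, so this space has dimension $h^{0,k}(X_t)$ \cite{kk}. That number is zero for $0<k<n$.

After shrinking the disc, $\X$ retracts to $X_0$. Since $\X$ is normal and $X_0$ is reduced, $\pi_1(X_t)$ maps onto $\pi_1(\X)=\pi_1(X_0)$. This group maps onto $\pi_1(B)$.
\end{proof}

\subsection{Invariant forms and cycles}

Let $\alpha$ be a $\Gamma$-invariant rational $k$-form. It gives a constant form on each maximal cell. These forms agree on common faces, as one sees in the chart at a vertex of the face. By Stokes' theorem, $\tau\mapsto\int_\tau\alpha$ is a cellular cocycle. We write $[\alpha]\in H^k(B;\Q)$ for its class.

\begin{proposition}\label{prop:cycle}
If $\alpha\neq0$, then $[\alpha]\neq0$.
\end{proposition}
\begin{proof}
We may assume that $k\geq1$. For a cell $\tau$, let $\check\tau\subset Q_\tau^\vee\otimes\mathbb{R}$ be the Newton polytope of $\varphi_\tau$. It is well defined up to translation, it has full dimension, and its normal fan is $\Sigma_\tau$. All volumes below are normalized so that the relevant lattice has covolume one. For an oriented $k$-cell $\tau$, let $u_\tau$ be the positive generator of $\ext^k\Lambda_\tau$. Consider the chain
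\[
z=\sum_{\dim\tau=k}\alpha(u_\tau)\,\vol(\check\tau)\cdot\tau ,
\]
which does not depend on the orientations.

We claim that $z$ is a cycle. Let $\eta$ be an oriented $(k-1)$-cell, and work in the chart at one of its vertices. The $k$-cells $\tau\supset\eta$ correspond to the rays of $\Sigma_\eta$. Let $\nu_\tau\in Q_\eta$ be their primitive generators, and orient $\tau$ so that $u_\tau=\nu_\tau\wedge u_\eta$. The facet of $\check\eta$ with normal $\nu_\tau$ is a translate of $\check\tau$. Minkowski's relation for the polytope $\check\eta$ therefore reads $\sum_\tau\vol(\check\tau)\nu_\tau=0$. Up to sign, the coefficient of $\eta$ in $\partial z$ is
\[
\sum_{\tau\supset\eta}\vol(\check\tau)\,\alpha(\nu_\tau\wedge u_\eta)=\alpha\Big(\sum_{\tau\supset\eta}\vol(\check\tau)\,\nu_\tau\wedge u_\eta\Big)=0 .
\]
This proves the claim. Now
\[
\int_z\alpha=\sum_{\dim\tau=k}\alpha(u_\tau)^2\,\vol(\tau)\,\vol(\check\tau).
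\]
The $k$-vectors $u_\tau$ of the faces of a maximal cell $\sigma$ span $\ext^k\Lambda_\sigma\otimes\Q$, so this sum is positive.
\end{proof}

\begin{theorem}\label{thm:toric}
Let $B$ be a simply connected polarized tropical manifold of dimension $n\geq3$, with $H^k(B;\Q)=0$ for $0<k<n$.
\begin{enumerate}
\item $\Gamma$ is Zariski dense in $\SL_n$.
\item If $B$ is branched, then $\Gamma$ is a congruence subgroup of $\SL_n(\Z)$.
\item If in addition all $\kappa_{\omega\rho}$ lie in $\{0,\pm1\}$, then the primes dividing the level of $\Gamma$ are those dividing the order of one of the finite groups $(\ext^k\Lambda)_\Gamma$, $0<k<n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $\Delta$ is a subcomplex of codimension two in a simply connected PL manifold. Hence $\pi_1(B\setminus\Delta)$ is generated by conjugates of meridians, and $\Gamma$ is generated by conjugates of the elements \eqref{eq:kappa}. By Proposition \ref{prop:cycle}, there are no nonzero invariant $k$-forms for $0<k<n$. Proposition \ref{prop:closure} gives (1), and the groups of coinvariants in (3) are finite.

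For (2), let $\tau,\omega_i,\rho_i$ be as in Definition \ref{defn:branched}, and take a vertex of $\tau$ as base point. Join it to the two meridians by paths which pass only through vertices of $\tau$ and maximal cells containing $\tau$. Transport along such paths is the identity on $\Lambda_\tau$ and on $Q_\tau$. So $\Gamma$ contains $1+R_1$ and $1+R_2$, where
\[
R_i=\kappa_{\omega_i\rho_i}\,m_{\rho_i}\otimes v_{\omega_i}\in Q_\tau^\vee\otimes\Lambda_\tau .
\]
All products $R_iR_j$ vanish, and $R_1,R_2$ are linearly independent. These two transvections therefore generate a copy of $\Z^2$, and facts (a) and (b) apply.

In (3) the generators of $\Gamma$ are primitive, so the statement is Proposition \ref{prop:level}.
\end{proof}

\begin{remark}
In dimension three, Gross \cite[\S2]{gross} compactifies the torus bundle over $B\setminus\Delta$ for simple $B$. Only the fibers over the trivalent vertices of the discriminant contribute to the Euler characteristic of the resulting $6$-manifold. So $B$ is branched whenever this Euler characteristic is nonzero.
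\end{remark}

\begin{remark}
The discrete Legendre transform replaces $\Lambda$ by its dual. Theorem \ref{thm:toric} therefore describes the monodromy of the mirror degeneration as well.
\end{remark}

\section{The monodromy group of a semistable degeneration}\label{sect:snc}

In this section $\pi$ is a maximal Calabi--Yau degeneration, and $X_0=\bigcup A_i$. A \emph{stratum} $Z$ is a connected component of an intersection $\bigcap_{i\in I(Z)}A_i$. It corresponds to a simplex $\sigma_Z$ of the dual complex $B$, with tangent lattice
\[
N_Z=\big\{a\in\Z^{I(Z)}:\textstyle\sum_ia_i=0\big\}.
\]
We write $e_i$ for the standard basis of $\Z^{I(Z)}$ and call $\sum a_i$ the \emph{height} of $a$.

Each pair $(Z,\partial Z)$ is log Calabi--Yau. By Koll\'ar \cite[Theorem 10]{kollar}, all minimal strata are points, and each one-dimensional stratum is a $\mathbb{P}^1$ containing two of them. Any two of these points in $X_0$, or in a given stratum, are joined there by a chain of one-dimensional strata. Each two-dimensional stratum is a rational surface whose boundary is a cycle of rational curves.

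\subsection{Definition of the group}\label{sect:defgamma}

Let $P_Z\to Z\setminus\partial Z$ be the product of the circle bundles of the line bundles $\mathcal{O}(A_i)$, $i\in I(Z)$. The argument of $\pi$ defines a map $P_Z\to S^1$. Its fiber $X_Z$ is a principal $N_Z\otimes S^1$-bundle over $Z\setminus\partial Z$. The real oriented blow up of $\X$ identifies $X_t$ with the union of the $X_Z$ \cite{kn}. For a point stratum $p$, the profound torus is $\T_p=X_p$, and $H_1(\T_p;\Z)=N_p$.

Let $C$ be a one-dimensional stratum with ends $p,p'$. Denote by $e$ and $e'$ the basis vectors of $\Z^{I(p)}$ and $\Z^{I(p')}$ which are not indexed by $I(C)$. The group $H_1(P_C;\Z)$ is generated by meridians subject to the single relation
\begin{equation}\label{eq:rel}
e+e'+\sum_{i\in I(C)}(A_i\cdot C)\,e_i=0 .
\end{equation}
This gives an isomorphism $\Z^{I(p)}\cong\Z^{I(p')}$ which preserves height and fixes the $e_i$, $i\in I(C)$. We call it \emph{transport} along $C$. Its restriction $N_p\cong N_{p'}$ is induced by Harder's homotopy from $\T_p$ to $\T_{p'}$. It is also the parallel transport for the affine structure on $B$ studied in \cite{nxy}.

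Now let $S$ be a two-dimensional stratum and put $I=I(S)$. By \cite[Proposition 1.3]{ghk}, there are morphisms $S\leftarrow\widetilde S\to\overline S$ with the following properties. The first is a sequence of blow ups at nodes of the boundary. The surface $\overline S$ is toric, and the second is a sequence of blow ups at smooth points of the boundary. We fix such a diagram for each $S$. The results below hold for every choice.

Let $D_j$, $j\in\Z/\ell$, be the boundary cycle of $\widetilde S$. We use $A_i$, $i\in I$, also for the pullback of $\mathcal{O}(A_i)$ to $\widetilde S$. An \emph{exceptional class} is the total transform $E\subset\widetilde S$ of the exceptional curve of one of the blow ups in $\widetilde S\to\overline S$. It is a chain of rational curves which meets the boundary transversally in one point. The $D_j$ and the exceptional classes generate $H_2(\widetilde S;\Z)$.

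Fix a point stratum $p\in S$. Transport around $\partial S$ assigns a vector of $\Z^{I(p)}$ to each boundary component that we pass. When a node is blown up, we assign to the new component the sum of the two adjacent vectors. We obtain vectors $f_j\in\Z^{I(p)}$, $j\in\Z$, and \eqref{eq:rel} becomes
\begin{equation}\label{eq:rec}
f_{j-1}+(D_j^2)f_j+f_{j+1}+\sum_{i\in I}(A_i\cdot D_j)\,e_i=0 .
\end{equation}
Let $m_j$ be the linear form which kills $f_j$ and the $e_i$, $i\in I$, and takes the value $1$ on $f_{j+1}$. If an exceptional class $E$ meets $D_j$, $1\leq j\leq\ell$, put
\[
v_E=f_j+\sum_{i\in I}(A_i\cdot E)\,e_i,\qquad T_E=1+m_j\otimes v_E .
\]
The height of $v_E$ is the degree of $\mathcal{O}(X_0)$ on $E$, which is zero. So $T_E$ restricts to a transvection of $N_p$.

\begin{defn}
Fix a profound torus $\T=\T_{p_0}$. The group $\Gamma\subset\mathrm{GL}(N_{p_0})$ is generated by the transports along closed chains of one-dimensional strata, together with the transvections $T_E$, carried to $p_0$ along arbitrary chains.
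\end{defn}

The next lemma shows that the $T_E$ come from splitting the singularity of $B$ along $\sigma_S$ into focus--focus singularities.

\begin{lemma}\label{lemma:factor}
The transport around $\partial S$, in one of the two directions, is a product of the transvections $T_E$.
\end{lemma}
\begin{proof}
The boundary component $\overline D_j$ of $\overline S$ pulls back to $D_j+\sum E$, where the sum runs over the exceptional classes meeting $D_j$. Define vectors $\bar f_j$ by $\bar f_0=f_0$, $\bar f_1=f_1$, and the recurrence \eqref{eq:rec} with $D_j$ replaced by this pullback. This is the recurrence satisfied by the rays of a toric variety, namely the total space over $\overline S$ of the sum of the line bundles given by the pushforwards of the classes $A_i$. Hence $\bar f_{j+\ell}=\bar f_j$.

Let $T_j=1+m_j\otimes\sum v_E$ be the product of the $T_E$ for which $E$ meets $D_j$, and put $g_j=T_j\cdots T_1$, with $g_0=1$. These maps fix the $e_i$. We show by induction that $g_j$ carries $(\bar f_j,\bar f_{j+1})$ to $(f_j,f_{j+1})$. If this holds for $j-1$, then comparing the two recurrences gives
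\[
g_{j-1}\bar f_{j+1}=f_{j+1}-\textstyle\sum v_E=T_j^{-1}f_{j+1},
\]
and $T_j$ fixes $f_j$. This completes the induction. In particular $g_\ell$ carries $(f_0,f_1)$ to $(f_\ell,f_{\ell+1})$, so it is the transport around $\partial S$.
\end{proof}

\begin{lemma}\label{lemma:gen}
If $X_t$ is simply connected, then $\Gamma$ is generated by transvections.
\end{lemma}
\begin{proof}
As in Lemma \ref{lemma:topB}, $B$ is simply connected. Let $Z$ be a stratum of dimension at least $3$. The link of $\sigma_Z$ is the dual complex of $(Z,\partial Z)$. By Koll\'ar and Xu \cite{kx}, $Z$ is rationally connected, hence simply connected, and $\pi_1(Z)$ maps onto the fundamental group of this link.

We may therefore remove the open simplices of codimension at least $3$ from $B$, in order of increasing dimension, without changing its fundamental group. It follows that the fundamental group of the complement of the $(n-2)$-skeleton is generated by conjugates of the loops around the simplices $\sigma_S$. This complement retracts to the graph formed by the strata of dimension at most one. Now apply Lemma \ref{lemma:factor}.
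\end{proof}

\subsection{The invariant cycle theorem}

\begin{lemma}\label{lemma:invariant}
The image of $H^k(X_t;\Q)\to H^k(\T;\Q)$ is fixed by $\Gamma$.
\end{lemma}
\begin{proof}
Transport is induced by homotopies in $X_t$, so it is compatible with restriction. Let $a\in\ext^kN_p^\vee\otimes\Q$ be a restricted class. It remains to show that $T_E$ fixes $a$.

Represent $E$ by a continuous map of a sphere to $\widetilde S$ which meets the boundary only in one transverse point of $D_j$. Remove a small disc around that point, and lift the remaining disc to $P_S$. The boundary of the lift has class $\pm v_E$, because the circle bundle of $A_i$ has degree $A_i\cdot E$ on the sphere. The disc is contractible, so we may choose the lift inside $X_S$.

Sweeping this disc by subtori of $N_S\otimes S^1$ shows that $v_E\wedge w$ is null-homologous in $X_t$ for all $w\in\ext^{k-1}N_S$. The kernel of $m_j$ on $N_p$ is $\Z v_E\oplus N_S$. Hence $\iota_{v_E}a$ vanishes on this kernel, which means that $m_j\wedge\iota_{v_E}a=0$. Therefore $T_E^*a=a+m_j\wedge\iota_{v_E}a=a$.
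\end{proof}

An invariant form $\alpha\in H^k(\T;\Q)^\Gamma$ determines by transport a constant form $\alpha_p$ on each maximal simplex $\sigma_p$. Transport inside a stratum $Z$ fixes $N_Z$, so these forms agree on common faces. They define a closed piecewise polynomial form on $B$, and we obtain a ring homomorphism
\begin{equation}\label{eq:ring}
H^*(\T;\Q)^\Gamma\longrightarrow H^*(B;\Q).
\end{equation}

\begin{proposition}\label{prop:inj}
If \textup{(L)} holds, then \eqref{eq:ring} is injective.
\end{proposition}
\begin{proof}
Let $\alpha\neq0$ be invariant, of degree $k\geq1$, and let $H$ be relatively ample. For an oriented $k$-simplex $\sigma_Z$, let $u_Z$ be the positive generator of $\ext^kN_Z$. Put
\[
z=\sum_{\dim Z=n-k}\alpha(u_Z)\,(H^{n-k}\cdot Z)\,\sigma_Z,\qquad\text{so that}\qquad\int_z\alpha=\frac1{k!}\sum_Z\alpha(u_Z)^2\,(H^{n-k}\cdot Z)>0 .
\]
It suffices to prove that $z$ is a cycle.

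Let $Y$ be a stratum of dimension $n-k+1$, and choose $i_0\in I(Y)$. For each point stratum $p\in Y$, define a linear form on $\Z^{I(p)}$ by
\[
\lambda(e_i)=\alpha_p\big((e_i-e_{i_0})\wedge u_Y\big).
\]
It kills the $e_i$ with $i\in I(Y)$. Transports inside $Y$ fix these $e_i$ and preserve the height and $\alpha$, and so do the $T_E$ coming from surfaces $S\subset Y$. All of these maps therefore preserve $\lambda$.

In particular, the value $\lambda(Z)$ of $\lambda$ on the basis vector belonging to a component $Z$ of $\partial Y$ does not depend on $p\in Z$. Put
\[
F=\sum_{Z\subset\partial Y}\lambda(Z)\,Z .
\]
Up to sign, the coefficient of $\sigma_Y$ in $\partial z$ is $H^{n-k}\cdot F$. We show that $F$ is numerically trivial.

Applying $\lambda$ to \eqref{eq:rel} gives $F\cdot C=0$ for each one-dimensional stratum $C\subset Y$. This settles the case $\dim Y=1$. If $S\subset Y$ is a two-dimensional stratum, then $F$ pulls back to the class
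\[
\sum_{i\in I(S)}\lambda(e_i)A_i+\sum_{j=1}^{\ell}\lambda(f_j)D_j
\]
on $\widetilde S$. Its degree on each $D_j$ is zero by \eqref{eq:rec}. Its degree on an exceptional class $E$ is $\lambda(v_E)$, and this is zero because $\lambda\circ T_E=\lambda$. So $F$ is numerically trivial on every such $S$. This settles the case $\dim Y=2$, and (L) settles the remaining cases.
\end{proof}

\begin{theorem}\label{thm:inv}
If \textup{(L)} holds, then restriction to $\T$ and the map \eqref{eq:ring} are isomorphisms of graded rings
\[
\bigoplus_k\Gr^W_{2k}H^k(X_t;\Q)\xrightarrow{\ \sim\ }H^*(\T;\Q)^\Gamma\xrightarrow{\ \sim\ }H^*(B;\Q).
\]
\end{theorem}
\begin{proof}
The first map is well defined and injective by \eqref{eq:harder} and Lemma \ref{lemma:invariant}. The second is injective by Proposition \ref{prop:inj}. The $k$-th power of the logarithm of the monodromy around $t=0$ maps $\Gr^W_{2k}H^k(X_t;\Q)$ isomorphically onto $W_0H^k(X_t;\Q)\cong H^k(B;\Q)$. So the two outer spaces have the same dimension in each degree.
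\end{proof}

\begin{remark}\label{rem:L}
Suppose that $Z\setminus\partial Z$ is affine for every stratum $Z$ of dimension at least $3$. Then $H^2(Z;\Q)$ injects into $H^2(\partial Z;\Q)$ by Artin vanishing. Being pure, it injects into the sum of the second cohomology groups of the components of $\partial Z$. Condition (L) follows by induction on the dimension.
\end{remark}

\subsection{Comparison with the holonomy group}

\begin{theorem}\label{thm:hol}
Suppose that \textup{(L)} holds and that $X_t$ is simply connected. Write its Beauville--Bogomolov decomposition as $\prod_iV_i\times\prod_jM_j$, where $V_i$ has holonomy $\mathrm{SU}(n_i)$ with $n_i\geq3$, and $M_j$ has holonomy $\Sp(m_j)$. Then the Zariski closure of $\Gamma$ is $\prod_i\SL_{n_i}\times\prod_j\Sp_{2m_j}$, acting by the sum of the standard representations.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:gen}, $\Gamma$ is generated by transvections. By Theorem \ref{thm:inv}, its algebra of invariant forms is isomorphic to $H^*(B;\Q)\cong W_0H^*(X_t;\Q)$. In particular $W_0H^n(X_t;\Q)\neq0$. We compute this algebra.

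Every small deformation of $X_t$ is a product of deformations of its factors. After a finite base change, the monodromy around $t=0$ preserves each factor. The limit mixed Hodge structure is then the tensor product of those of the factors. All weights are nonnegative, so $W_0$ is a tensor product as well.

For each factor we have $\dim W_0H^k\leq h^{0,k}$, which is zero when $k$ exceeds the complex dimension of the factor. Since $W_0H^n(X_t;\Q)\neq0$, each factor has nonzero $W_0$ in the degree equal to its dimension. Thus $W_0H^*(V_i;\Q)=\Q[x_i]/(x_i^2)$ with $\deg x_i=n_i$.

For $k\leq m_j$, cup product embeds $\mathrm{Sym}^kH^2(M_j)$ in $H^{2k}(M_j)$ \cite{verbitsky}, and the quotient has $h^{0,2k}=0$. So $W_0H^{2k}(M_j)=\mathrm{Sym}^kW_0H^2(M_j)$. Taking $k=m_j$ shows that $W_0H^2(M_j)$ is a line. Hence $W_0H^*(M_j;\Q)=\Q[y_j]/(y_j^{m_j+1})$ with $\deg y_j=2$.

The algebra of invariant forms is therefore of the form \eqref{eq:algebra}, with these $n_i$ and $m_j$. It vanishes in degree one and satisfies Poincar\'e duality, so Proposition \ref{prop:closure} completes the proof.
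\end{proof}

\begin{thebibliography}{99}

\bibitem{baraglia} D. Baraglia, \emph{Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations}, Math. Ann. 370 (2018).

\bibitem{bls} H. Bass, M. Lazard, J.-P. Serre, \emph{Sous-groupes d'indice fini dans $SL(n,\Z)$}, Bull. Amer. Math. Soc. 70 (1964).

\bibitem{beauville} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{bh} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

\bibitem{bt} C. Brav, H. Thomas, \emph{Thin monodromy in $Sp(4)$}, Compos. Math. 150 (2014).

\bibitem{dchm} M. A. de Cataldo, T. Hausel, L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. 175 (2012).

\bibitem{em} P. Engel, M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

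\bibitem{gh} W. Goldman, M. Hirsch, \emph{The radiance obstruction and parallel forms on affine manifolds}, Trans. Amer. Math. Soc. 286 (1984).

\bibitem{gross} M. Gross, \emph{Topological mirror symmetry}, Invent. Math. 144 (2001).

\bibitem{ghk} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).

\bibitem{gs1} M. Gross, B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006).

\bibitem{gs2} M. Gross, B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010).

\bibitem{gs3} M. Gross, B. Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. 174 (2011).

\bibitem{harder} A. Harder, \emph{Torus fibers and the weight filtration}, arXiv:1908.05110.

\bibitem{hlsy} A. Harder, Z. Li, J. Shen, Q. Yin, \emph{$P=W$ for Lagrangian fibrations and degenerations of hyper-K\"ahler manifolds}, Forum Math. Sigma 9 (2021).

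\bibitem{hmms} T. Hausel, A. Mellit, A. Minets, O. Schiffmann, \emph{$P=W$ via $\mathcal{H}_2$}, arXiv:2209.05429.

\bibitem{kn} Y. Kawamata, Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994).

\bibitem{kollar} J. Koll\'ar, \emph{Sources of log canonical centers}, Adv. Stud. Pure Math. 70 (2016).

\bibitem{kk} J. Koll\'ar, S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).

\bibitem{kx} J. Koll\'ar, C. Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).

\bibitem{ks} M. Kontsevich, Y. Soibelman, \emph{Affine structures and non-Archimedean analytic spaces}, in The unity of mathematics, Progr. Math. 244 (2006).

\bibitem{ms} D. Maulik, J. Shen, \emph{The $P=W$ conjecture for $\mathrm{GL}_n$}, Ann. of Math. 200 (2024).

\bibitem{mcl1} J. McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. 18 (1967).

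\bibitem{mcl2} J. McLaughlin, \emph{Some subgroups of $SL_n(\F_2)$}, Illinois J. Math. 13 (1969).

\bibitem{nxy} J. Nicaise, C. Xu, T. Y. Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. 155 (2019).

\bibitem{ruddat} H. Ruddat, \emph{A homology theory for tropical cycles on integral affine manifolds and a perfect pairing}, Geom. Topol. 25 (2021).

\bibitem{varvak} E. Varvak, \emph{The monodromy of compact Lagrangian fibrations}, preprint.

\bibitem{venky} T. N. Venkataramana, \emph{Zariski dense subgroups of arithmetic groups}, J. Algebra 108 (1987).

\bibitem{verbitsky} M. Verbitsky, \emph{Cohomology of compact hyper-K\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

\end{thebibliography}

\end{document}
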